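\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title{A short proof of the characterization of\\ well-founded algebraic lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chakir and Pouzet proved that an algebraic lattice fails to be well-founded exactly when its compact elements include a copy of one of the join-semilattices $\omega^*$, $\underline\Omega(\omega^*)$ and $[\omega]^{<\omega}$. We obtain their theorem from a single partition of the quadruples of integers into three classes, one for each obstruction. The only tool is Ramsey's theorem.
\end{abstract}

\section{Introduction and synopsis of results}

An algebraic lattice $L$ can be recovered from the join-semilattice $K(L)$ of its compact elements, as the lattice of ideals of $K(L)$ (see \cite{grat}). An infinite descending chain in $L$ must therefore leave a trace in $K(L)$. Chakir and Pouzet determined the possible traces, and the purpose of this paper is to give a short proof of their result.

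Write $\omega$ for the chain $0<1<\cdots$, write $\omega^*$ for its dual, and $[\omega]^{<\omega}$ for the join-semilattice of finite subsets of $\omega$ under union. The pairs $(i,j)$ with $i<j<\omega$ form a join-semilattice $\Omega(\omega^*)$ under the operation
\[
(i,j)\vee(k,l):=(\min\{i,k\},\max\{j,l\}).
\]
If $(i,j)$ is read as the interval $\{i,\dots,j-1\}$, the order is inclusion. Adjoining the empty interval as a zero gives $\underline\Omega(\omega^*)$.

\begin{theorem}[Chakir and Pouzet {\cite[Theorem 1.3]{cp}}]\label{main}
For an algebraic lattice $L$, the following are equivalent:
\begin{enumerate}
\item[(i)] $L$ is well-founded;
\item[(ii)] $K(L)$ is well-founded, and none of its join-subsemilattices is isomorphic to $\underline\Omega(\omega^*)$ or to $[\omega]^{<\omega}$.
\end{enumerate}
\end{theorem}

This is the semilattice counterpart of a theorem of Pouzet and Zaguia \cite{pz} on the ideals of an arbitrary poset. The proof in \cite{cp}, which also appears in \cite{chakir}, is the only earlier one we know. It rests on a notion of separating chain of ideals and on four recursive constructions. One produces an independent set, one produces a descending chain, and two more, performed in succession, produce $\Omega(\omega^*)$.

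Our proof needs neither separating chains nor these constructions. It starts from a sequence $(x_n)_{n<\omega}$ such that
\begin{equation}\label{star}
x_n\not\leq x_{n+1}\vee\dots\vee x_m\qquad\text{for all } n<m<\omega. \tag{$*$}
\end{equation}
A descending chain in $L$ gives such a sequence in $K(L)$ at once (Lemma \ref{seq}). To find an obstruction, it is then enough to cut the sequence into consecutive blocks.

\begin{proposition}\label{blocks}
Let $(x_n)_{n<\omega}$ be a sequence satisfying \eqref{star} in a join-semilattice $P$ with a $0$. There are integers $h_0<h_1<\cdots$ such that the elements
\[
y_n:=\bigvee\{x_t: h_n\leq t<h_{n+1}\}\qquad(n<\omega)
\]
either form a strictly descending sequence, or generate, together with $0$, a join-subsemilattice isomorphic to $\underline\Omega(\omega^*)$ or to $[\omega]^{<\omega}$.
\end{proposition}

Here is the idea. Four cut points bound three adjacent blocks, and Ramsey's theorem lets us assume that the middle block is always, or never, below the join of the other two. If it always is, joins of blocks behave like joins of intervals. If it never is, the blocks are independent, because the blocks on either side of a given one can be merged into a single block.

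The ingredients have precedents. Applying Ramsey's theorem to products of consecutive terms is a classical device, familiar from B\"uchi's work \cite{buchi}. Adaricheva and Pouzet \cite[Section 5]{ap}, following Erd\H{o}s and Szekeres, colour quadruples of points to find convexly independent sets in the plane. They reduce independence to quadruples by Carath\'eodory's theorem, whose role is played here by the merging of blocks. The test $f(i,j)=f(i,k)$ used below is standard in canonical Ramsey theory \cite{er}, and it occurs for another map and another purpose in \cite[Section 4]{cp}. Finally, our three outcomes correspond to the patterns ``min'', ``min and max'' and ``one-to-one'' in Taylor's canonical partition theorem \cite{taylor}. None of these results is needed in what follows.

\section{Definitions and basic results}

An element $x$ of a complete lattice $L$ is \emph{compact} if, whenever $x$ lies below the join of a set, it lies below the join of a finite part of that set. The set $K(L)$ of compact elements contains $0$ and is closed under finite joins. The complete lattice $L$ is \emph{algebraic} if each of its elements is a join of members of $K(L)$. A \emph{join-subsemilattice} is a subset closed under binary joins, and the join of the empty set is $0$. We assume the axiom of choice, so a poset is \emph{well-founded} precisely when it has no infinite strictly descending sequence. The set of $r$-element subsets of $H\subseteq\omega$ is written $[H]^r$, and its members are identified with increasing $r$-tuples.

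We include the usual proof of Ramsey's theorem, so that the whole argument is on the page.

\begin{theorem}[Ramsey \cite{ramsey}]\label{ramsey}
If $r\geq1$ and $[\omega]^r$ is divided into finitely many classes, then one class contains $[H]^r$ for some infinite $H\subseteq\omega$.
\end{theorem}

\begin{proof}
For $r=1$ this is the pigeonhole principle. To pass from $r$ to $r+1$, start with $A_0:=\omega$. Given $A_n$, let $t_n:=\min A_n$ and use the case $r$ to find an infinite $A_{n+1}\subseteq A_n\setminus\{t_n\}$ such that the sets $\{t_n\}\cup S$, $S\in[A_{n+1}]^r$, all lie in one class. The same class occurs for infinitely many $n$, and the corresponding $t_n$ form $H$.
\end{proof}

\begin{lemma}\label{seq}
An algebraic lattice $L$ fails to be well-founded if and only if some sequence in $K(L)$ satisfies \eqref{star}.
\end{lemma}

\begin{proof}
Given $a_0>a_1>\cdots$ in $L$, choose compact elements $x_n$ with $x_n\leq a_n$ and $x_n\not\leq a_{n+1}$. All the terms after $x_n$ lie below $a_{n+1}$, so \eqref{star} holds. Conversely, given compact elements $x_n$ satisfying \eqref{star}, put $a_n:=\bigvee_{m\geq n}x_m$. By compactness $x_n\not\leq a_{n+1}$, so $a_n>a_{n+1}$.
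\end{proof}

\section{Joins of consecutive terms and proofs of Proposition \ref{blocks} and Theorem \ref{main}}

\subsection{Proof of Proposition \ref{blocks}}

Define an order-preserving map $f:\Omega(\omega^*)\to P$ by
\[
f(i,j):=x_i\vee\dots\vee x_{j-1}.
\]
If $i<k$, then $x_i\not\leq f(k,l)$ by \eqref{star}. Hence
\begin{equation}\label{left}
f(i,j)\not\leq f(k,l)\qquad\text{whenever } i<k.
\end{equation}
In particular $f$ never takes the value $0$. Since $f$ preserves order, each quadruple $i<j<k<l$ belongs to exactly one of the following classes:
\begin{align*}
R_1&:\quad f(i,j)=f(i,k);\\
R_2&:\quad f(i,j)<f(i,k)\quad\text{and}\quad f(i,j)\vee f(k,l)=f(i,l);\\
R_3&:\quad f(i,j)<f(i,k)\quad\text{and}\quad f(i,j)\vee f(k,l)<f(i,l).
\end{align*}
By Theorem \ref{ramsey}, one class contains $[H]^4$ for some infinite set $H=\{h_0<h_1<\cdots\}$. Put $y_n:=f(h_n,h_{n+1})$.

\medskip
\noindent\textbf{Case 1: $[H]^4\subseteq R_1$.}
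We have $y_n=f(h_n,h_{n+2})\geq y_{n+1}$, and $y_n\neq y_{n+1}$ by \eqref{left}. Thus the sequence $(y_n)$ is strictly descending.

\medskip
\noindent\textbf{Case 2: $[H]^4\subseteq R_2$.}
The set $[H]^2$ is a join-subsemilattice of $\Omega(\omega^*)$ isomorphic to $\Omega(\omega^*)$. On this set $f$ is one-to-one: pairs with different first coordinates have different images by \eqref{left}, and distinct pairs with the same first coordinate have different images by the inequality in $R_2$.

On this set $f$ also preserves joins. Indeed, let $(i,j),(k,l)\in[H]^2$ with $i\leq k$. The required equality
\[
f(i,j)\vee f(k,l)=f(i,\max\{j,l\})
\]
holds by the definition of $f$ if $k\leq j$, and by the equality in $R_2$ if $j<k$. So $f([H]^2)\cup\{0\}$ is a join-subsemilattice isomorphic to $\underline\Omega(\omega^*)$. It is generated by $0$ and the $y_n$, since $f(h_n,h_m)=y_n\vee\dots\vee y_{m-1}$.

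\medskip
\noindent\textbf{Case 3: $[H]^4\subseteq R_3$.}
As $f(i,l)=f(i,j)\vee f(j,k)\vee f(k,l)$, we have
\begin{equation}\label{middle}
f(j,k)\not\leq f(i,j)\vee f(k,l)\qquad\text{for all } i<j<k<l \text{ in } H.
\end{equation}
The map $g(F):=\bigvee_{t\in F}y_t$ from $[\omega]^{<\omega}$ to $P$ preserves joins. Let $n\notin F$, and take $m$ larger than $n+1$ and than every member of $F$. If $n=0$, then $g(F)\leq f(h_1,h_m)$, so $y_n\not\leq g(F)$ by \eqref{left}. If $n>0$, then
\[
g(F)\leq f(h_0,h_n)\vee f(h_{n+1},h_m),
\]
so $y_n\not\leq g(F)$ by \eqref{middle}. Therefore $F=\{n: y_n\leq g(F)\}$, and $g$ is one-to-one. Its image, which is generated by $0$ and the $y_n$, is isomorphic to $[\omega]^{<\omega}$.
\qed

\begin{remark}
Passing to a subsequence cannot replace the grouping into blocks. Let $P$ consist of the finite intervals of $\omega$ and the subsets of $\omega$ with at most two elements, ordered by inclusion. The sequence $x_n:=\{n\}$ satisfies \eqref{star}. Consider the join-semilattice generated by $0$ and any infinite subsequence. No atom lies below the join of two others, so it is not $\underline\Omega(\omega^*)$. Some atom lies below the join of three others, so it is not $[\omega]^{<\omega}$.
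\end{remark}

\subsection{Proof of Theorem \ref{main}}

$(i)\Rightarrow(ii)$. As a subset of $L$, the poset $K(L)$ is well-founded. Condition \eqref{star} is satisfied by $x_n:=(n,n+1)$ in $\underline\Omega(\omega^*)$ and by $x_n:=\{n\}$ in $[\omega]^{<\omega}$. By Lemma \ref{seq}, neither of these is isomorphic to a join-subsemilattice of $K(L)$.

$(ii)\Rightarrow(i)$. If $L$ is not well-founded, Lemma \ref{seq} gives a sequence in $K(L)$ satisfying \eqref{star}. Proposition \ref{blocks}, applied to $P:=K(L)$, shows that $(ii)$ fails.
\qed

\end{document}
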